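\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,array}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\de}{\partial}
\newcommand{\g}{\mathfrak g}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title[Natural operators on fields of endomorphisms]{Natural operators on fields of endomorphisms: a complete classification in order one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A field of endomorphisms $L$ on a manifold, that is, a tensor field of type $(1,1)$, has two classical differential concomitants of type $(1,2)$: the Nijenhuis torsion $N_L$ \cite{N}, which is quadratic in $L$, and the Haantjes torsion $H_L$ \cite{H}, which is quartic. The first is the basic object of Nijenhuis geometry \cite{BKM1}. The second decides whether a field with simple real spectrum is diagonal in suitable coordinates. Further concomitants were constructed in \cite{B,KS,TT}, all of them by inserting powers of $L$ into $N_L$.

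In degree two it is known that nothing essentially different exists. The natural bilinear operators from pairs of such fields to tensor fields of type $(1,2)$ are spanned by the Fr\"olicher--Nijenhuis bracket and 14 operators built from differentials of traces. See \cite[Theorem 3.1]{J}, and \cite{G,KMS} for bilinear operators in general. With no restriction on the degree, D\c{e}becki classified the natural operators for several small types of the target, among them 1-forms and some types $(p,p)$, in which no derivative of $L$ occurs (see e.g.\ \cite{D1,D2}). Bolsinov, Konyaev and Matveev \cite{BKM2} posed the problem of finding the natural operators of type $(1,2)$ in all degrees. The expected answer is that, apart from terms containing differentials of traces, they are algebraic expressions in $L$ and $N_L$.

Here we show that this answer is correct in every dimension, and that it extends to all types of the target. Every natural operator of order at most one, polynomial or not, and possibly nonlinear in the derivatives, is a combination of algebraic expressions in $L$, $N_L$ and the single 1-form $d\tr L$. The coefficients are functions of the characteristic polynomial of $L$ (Theorem \ref{main}). In type $(p,p+1)$ the hypothesis on the order holds automatically. Explicit bases are given in Proposition \ref{forms} (type $(0,1)$) and Theorem \ref{list} (type $(1,2)$). Theorem \ref{haantjes} shows that $H_L$ generates all polynomial operators of type $(1,2)$ that vanish on diagonal fields. Operators of order two or more, which occur only in types $(p,q)$ with $q\geq p+2$, are not classified in this paper.

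The proofs need no analysis of Jordan types. We work at matrices with a cyclic vector, where we establish an exact sequence (Proposition \ref{exact}), and Kostant's theorem on covariants \cite{Ko} carries the result over to all matrices.

All manifolds are smooth, of a fixed dimension $n\geq 2$.

\bigskip

\noindent{\bf Use of AI}. This text was produced by an AI system. No step relies on a computer calculation.

\section{The setting}

Let $V=\R^n$, with standard basis $e_1,\dots,e_n$, and let $G=GL(V)$, $\g=\End(V)$ and $T^{p,q}=V^{\otimes p}\otimes (V^*)^{\otimes q}$. We view the elements of $T^{1,2}$ as bilinear maps $V\times V\to V$.

\begin{definition}[cf.\ \cite{KMS}]
A \emph{natural operator of type $(p,q)$} assigns to every field of endomorphisms $L$ on an $n$-manifold a tensor field $D(L)$ of type $(p,q)$ on the same manifold, in such a way that:
\begin{itemize}
\item[(i)] $D(\varphi^*L)=\varphi^*D(L)$ for every local diffeomorphism $\varphi$;
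\item[(ii)] $D$ sends smooth families of fields to smooth families.
\end{itemize}
It has \emph{order at most $k$} if the value of $D(L)$ at a point depends only on the $k$-jet of $L$ at that point.
\end{definition}

By (i), $D$ is determined by the values $D(L)(0)$ for fields $L$ on $V$. We call $D$ \emph{polynomial} if $D(L)(0)$ is a polynomial in the Taylor coefficients of $L$ at $0$. The \emph{degree} of $D$ is the degree of this polynomial.

We write
\[
\chi(t)=\det(t-L)=t^n+\sigma_1t^{n-1}+\dots+\sigma_n,\qquad \tau_c=\tfrac1c\tr L^c\quad(c\geq 1),
\]
and we set $\sigma=(\sigma_1,\dots,\sigma_n)$ and $R=\R[\sigma_1,\dots,\sigma_n]=\R[\tau_1,\dots,\tau_n]$. The same notation is used for a single matrix $A\in\g$ in place of $L$.

As in \cite{B}, we let polynomials in three commuting variables $X,Y,Z$ act on tensors $S$ of type $(1,2)$ by
\[
(XS)(u,v)=S(Lu,v),\quad (YS)(u,v)=S(u,Lv),\quad (ZS)(u,v)=LS(u,v).
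\]
We also set $(PS)(u,v)=S(v,u)$. The two classical torsions are
\begin{align*}
N_L(u,v)&=[Lu,Lv]-L[Lu,v]-L[u,Lv]+L^2[u,v],\\
H_L&=(Z-X)(Z-Y)N_L .
\end{align*}
At each point the pair $(N_L,d\tau_1)$ lies in the $G$-module
\[
E=\Hom(\Lambda^2V,V)\oplus V^*.
\]
An \emph{algebraic expression} in some tensors is a real linear combination of tensors obtained from them and from the identity by tensor products, contractions and permutations of indices. For a $G$-module $W$ we denote by $W_0$ the subspace fixed by all diagonal matrices in $G$.

Our main result is the following.

\begin{theorem}\label{main}
Let $q\geq p$ and $r=\dim\Hom(S^{q-p}E,T^{p,q})_0$. There are algebraic expressions $D_1,\dots,D_r$ in $L$, $N_L$ and $d\tau_1$ such that every natural operator $D$ of type $(p,q)$ and order at most $1$ can be written in a unique way as
\[
D=\sum_{j=1}^r f_j(\sigma)\,D_j,\qquad f_j\in C^\infty(\R^n).
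\]
The operator $D$ is polynomial if and only if all the $f_j$ are polynomials. If $q\leq p+1$, every natural operator of type $(p,q)$ has order at most $1$.
\end{theorem}

In type $(1,2)$ the operators $D_j$ can be listed.

\begin{theorem}\label{list}
Every natural operator of type $(1,2)$ is a unique combination, with coefficients that are smooth functions of $\sigma$, of the following operators:
\begin{enumerate}
\item $L^cN_L(L^au,L^bv)$, for $0\leq a\leq n-1$, $0\leq b\leq n-2$, $0\leq c\leq n-3$;
\item $d\tau_c(L^bu)\,L^av$, for $0\leq a\leq n-1$, $0\leq b\leq n-1$, $1\leq c\leq n$;
\item $d\tau_c(L^bv)\,L^au$, for $0\leq a\leq n-2$, $0\leq b\leq n-1$, $1\leq c\leq n$.
\end{enumerate}
It is polynomial if and only if its coefficients lie in $R$.
\end{theorem}

A field on $V$ is \emph{diagonal} if it has the form $\diag(\lambda_1(x),\dots,\lambda_n(x))$.

\begin{theorem}\label{haantjes}
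The polynomial natural operators of type $(1,2)$ that vanish on all diagonal fields form a free $R$-module, with basis
\[
L^cH_L(L^au,L^bv),\qquad 0\leq a\leq n-1,\quad 0\leq b\leq n-2,\quad 0\leq c\leq n-3.
\]
\end{theorem}

\section{A bound on the order of natural operators}

In this section we reduce the classification to a question about $1$-jets, by the usual scaling argument (cf.\ \cite{KMS}).

\begin{proposition}\label{bound}
Let $D$ be a natural operator of type $(p,q)$, and let $w=q-p$. If $w<0$, then $D=0$. If $w\geq 0$, then $D$ has order at most $w$.
\end{proposition}

\begin{proof}
For a field $L$ on $V$ and $t\in\R$, let $L_t(x)=L(tx)$. If $t\neq 0$, then $L_t$ is the pullback of $L$ by the map $x\mapsto tx$. Hence
\begin{equation}\label{scaling}
D(L_t)(0)=t^w\,D(L)(0).
\end{equation}
The left side is smooth at $t=0$, which proves the first assertion.

Let $w\geq 0$, and suppose that $L$ and $L'$ have the same $w$-jet at $0$. By Taylor's formula, $L_t=L'_t+t^{w+1}Q_t$ for a smooth family of fields $Q_t$. The function $F(t,s)=D(L'_t+sQ_t)(0)$ is smooth, and \eqref{scaling} gives
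\[
t^w\big(D(L)(0)-D(L')(0)\big)=F(t,t^{w+1})-F(t,0)=O(t^{w+1}).
\]
Therefore $D(L)(0)=D(L')(0)$.
\end{proof}

We write the $1$-jet of $L$ at $0$ as a pair $(A,T)\in\g\times T^{1,2}$, where $A=L(0)$ and $T(u,v)=(\de_uL)(0)\,v$. Evaluating $N_L$ on constant vector fields, we find that the value of $(N_L,d\tau_1)$ at $0$ is
\begin{equation}\label{nu}
\nu_A(T)=\Big((1-P)(X-Z)T,\ \ u\mapsto\tr T(u,\cdot)\Big)\in E.
\end{equation}
For $\alpha\in\Hom(S^2V,V)$ we set $\delta_A\alpha=(Z-Y)\alpha$, so that
\[
(\delta_A\alpha)(u,\cdot)=[A,\alpha(u,\cdot)].
\]

\begin{lemma}\label{jets}
Let $D$ be a natural operator of type $(p,q)$ and order at most $1$, with $w=q-p\geq 0$. Write $D(L)(0)=\Phi(A,T)$. Then:
\begin{itemize}
\item[(a)] $\Phi$ is smooth and $G$-equivariant;
\item[(b)] $\Phi$ is a homogeneous polynomial of degree $w$ in $T$;
\item[(c)] $\Phi(A,T+\delta_A\alpha)=\Phi(A,T)$ for all $\alpha\in\Hom(S^2V,V)$.
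\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply conditions (i) and (ii) to the family of fields $A+T(x,\cdot)$. By \eqref{scaling} we have $\Phi(A,tT)=t^w\Phi(A,T)$, and differentiating $w$ times at $t=0$ gives (b). Finally, let $\varphi(x)=x+\frac12\alpha(x,x)$. Near $0$ we have
\[
(\varphi^*L)(x)=(d\varphi_x)^{-1}L(\varphi(x))\,d\varphi_x=A+T(x,\cdot)+[A,\alpha(x,\cdot)]+O(|x|^2).
\]
Since $\varphi(0)=0$ and $d\varphi_0$ is the identity, (c) follows.
\end{proof}

\section{Order 0}

Let $W$ be a $G$-module isomorphic to a direct summand of some $T^{k,k}$. We denote by $\Cov(W)$ the $R$-module of $G$-equivariant polynomial maps $\g\to W$.

A real or complex matrix is called \emph{regular} if it has a cyclic vector. Regular matrices are dense, and the transpose of a regular matrix is regular. Let $K(s)$ be the companion matrix with $\sigma(K(s))=s$. It is regular for every $s\in\C^n$, and every real regular matrix $A$ is conjugate under $G$ to $K(\sigma(A))$.

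\begin{theorem}[Kostant \cite{Ko}]\label{kostant}
The $R$-module $\Cov(W)$ is free of rank $\dim W_0$. If $C_1,\dots,C_r$ is a basis and $A$ is a complex regular matrix, then $C_1(A),\dots,C_r(A)$ is a basis of the subspace of $W\otimes\C$ fixed by the centralizer of $A$ in $GL_n(\C)$.
\end{theorem}

The result is proved in \cite{Ko} over $\C$. The form above follows because $\Cov(W)\otimes\C$ is the module of complex covariants of $W\otimes\C$, and a finitely generated graded $R$-module is free if its complexification is.

\begin{lemma}\label{inverse}
Let $M(s)$ be a matrix with entries in $\R[s_1,\dots,s_n]$. If $M(s)$ is injective (resp.\ surjective) for all $s\in\C^n$, then it has a left (resp.\ right) inverse with entries in $\R[s_1,\dots,s_n]$.
\end{lemma}

\begin{proof}
By transposition it is enough to treat the injective case. The maximal minors $m_i$ of $M$ have no common complex zero, so $\sum g_im_i=1$ for some real polynomials $g_i$. Cramer's rule gives polynomial matrices $M_i$ with $M_iM=m_i\cdot\mathrm{Id}$. Then $\sum g_iM_i$ is a left inverse.
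\end{proof}

\begin{proposition}\label{order0}
Let $\Psi$ be a $G$-equivariant map from the set of real regular matrices to $W$, and assume that $s\mapsto\Psi(K(s))$ is smooth (resp.\ polynomial). Then there are unique smooth (resp.\ polynomial) functions $f_1,\dots,f_r$ on $\R^n$ such that
\[
\Psi(A)=\sum_j f_j(\sigma(A))\,C_j(A)
\]
for all real regular $A$.
\end{proposition}

\begin{proof}
Let $s\in\R^n$. The centralizer of $K(s)$ in $G$ is the group of units of the algebra $\R[K(s)]$. It fixes $\Psi(K(s))$, and it is Zariski dense in the complex centralizer. By Theorem \ref{kostant} we have $\Psi(K(s))=\sum_jf_j(s)C_j(K(s))$ for unique numbers $f_j(s)$.

By Lemma \ref{inverse}, the matrix with columns $C_j(K(s))$ has a real polynomial left inverse. Hence the $f_j$ are real and smooth (resp.\ polynomial). By equivariance, the formula extends from companion matrices to all real regular matrices.
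\end{proof}

\section{Order 1}

The next proposition is the main step. It says that at a regular matrix the tensors $N_L$ and $d\tau_1$ can take arbitrary values, and that they determine the $1$-jet of $L$ up to a quadratic change of coordinates.

\begin{proposition}\label{exact}
If $A$ is regular, the sequence
\[
\Hom(S^2V,V)\xrightarrow{\ \delta_A\ }T^{1,2}\xrightarrow{\ \nu_A\ }E\longrightarrow 0
\]
is exact. The same holds over $\C$.
\end{proposition}

\begin{proof}
The argument is the same over both fields. If $\alpha$ is symmetric, so is $(X-Z)(Z-Y)\alpha$. Moreover $\tr[A,\alpha(u,\cdot)]=0$. Thus $\nu_A\delta_A=0$.

We next show that $\nu_A$ is surjective. Let $e^1,\dots,e^n$ be the dual basis of $V^*$. We identify the dual of $T^{1,2}$ with the space of bilinear maps $B:V^*\times V^*\to V^*$ by means of the pairing
\[
\langle B,T\rangle=\sum_{i,j}B(e^i,e^j)\big(T(e_i,e_j)\big).
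\]
A linear form on $E$ is then a pair $(B,\xi)$, with $B$ skew-symmetric and $\xi\in V$. Its value on $\nu_A(T)$ is $2\langle B,(X-Z)T\rangle+\tr T(\xi,\cdot)$. This vanishes for all $T$ if and only if
\begin{equation}\label{dual}
2\big(B(A^*\beta,\gamma)-A^*B(\beta,\gamma)\big)+\beta(\xi)\,\gamma=0\qquad\text{for all }\beta,\gamma\in V^*.
\end{equation}
Fix $\gamma$ and regard the left side as an endomorphism of $V^*$ applied to $\beta$. The first summand is a commutator, so taking the trace gives $\gamma(\xi)=0$. Since $\gamma$ is arbitrary, $\xi=0$.

Now \eqref{dual} and the skew-symmetry of $B$ yield
\[
B(A^*\beta,\gamma)=A^*B(\beta,\gamma)=B(\beta,A^*\gamma).
\]
If $\eta$ is a cyclic vector for $A^*$, then
\[
B\big((A^*)^i\eta,(A^*)^j\eta\big)=(A^*)^{i+j}B(\eta,\eta)=0
\]
for all $i,j$. Hence $B=0$, and $\nu_A$ is surjective. In particular
\[
\dim\ker\nu_A=n^3-n\binom n2-n=n\binom{n+1}2-n.
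\]

Finally, let $\alpha\in\ker\delta_A$. By symmetry, $\alpha(u,Av)=A\alpha(u,v)=\alpha(Au,v)$. So $\alpha$ is determined by the vector $\alpha(e,e)$, where $e$ is a cyclic vector for $A$. Thus $\dim\ker\delta_A\leq n$, and the rank of $\delta_A$ is at least $n\binom{n+1}2-n$. It follows that the image of $\delta_A$ is all of $\ker\nu_A$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The last assertion follows from Proposition \ref{bound}. Let $w=q-p$ and $W=\Hom(S^wE,T^{p,q})$. We view $W$ as the space of homogeneous polynomial maps $E\to T^{p,q}$ of degree $w$. Since $E$ is a direct summand of $T^{1,2}$, the results of the previous section apply to $W$. Choose a basis $C_1,\dots,C_r$ of $\Cov(W)$ and set
\[
D_j(L)=C_j(L)(N_L,d\tau_1).
\]
By the first fundamental theorem of invariant theory for $GL(V)$ \cite{W}, the $D_j$ are algebraic expressions in $L$, $N_L$ and $d\tau_1$.

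Let $D$ be a natural operator of order at most $1$, and let $\Phi$ be as in Lemma \ref{jets}. For regular $A$, Lemma \ref{jets}(c) and Proposition \ref{exact} show that $\Phi(A,\cdot)$ is constant on the fibers of the surjective linear map $\nu_A$. Hence there is a unique $\Psi(A)\in W$ such that
\[
\Phi(A,T)=\Psi(A)\big(\nu_A(T)\big)\qquad\text{for all }T.
\]
By uniqueness, $\Psi$ is $G$-equivariant.

By Proposition \ref{exact} over $\C$ and Lemma \ref{inverse}, the map $\nu_{K(s)}$ has a right inverse $\rho(s)$ that depends polynomially on $s$. Thus
\[
\Psi(K(s))=\Phi\big(K(s),\rho(s)(\cdot)\big)
\]
is smooth in $s$, and it is polynomial in $s$ if $D$ is polynomial. Proposition \ref{order0} now gives
\begin{equation}\label{formula}
\Phi(A,T)=\sum_jf_j(\sigma(A))\,C_j(A)\big(\nu_A(T)\big)
\end{equation}
for regular $A$, where the $f_j$ are smooth, and are polynomials if $D$ is polynomial. Both sides are continuous on $\g\times T^{1,2}$, so \eqref{formula} holds for all $A$. This means that $D=\sum_jf_j(\sigma)D_j$.

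The $f_j$ are unique because $\nu_{K(s)}$ is surjective and the $C_j(K(s))$ are linearly independent. Clearly $D$ is polynomial if the $f_j$ are.
\end{proof}

\begin{remark}\label{basis}
Let $\mathcal P^{p,q}$ be the $R$-module of polynomial natural operators of type $(p,q)$ and order at most $1$. We have shown that
\[
\mathcal P^{p,q}\cong\Cov\big(\Hom(S^{q-p}E,T^{p,q})\big),
\]
a free module of rank $r$. Any $r$ generators of $\mathcal P^{p,q}$ therefore form a basis, and can serve as $D_1,\dots,D_r$ in Theorem \ref{main}.
\end{remark}

For $q=p+1$ the rank is the sum, over the weights of $E$, of the products of their multiplicities in $E$ and in $T^{p,q}$. These multiplicities are listed in Table \ref{weights}, where $\varepsilon_i$ is the weight of $e_i$. We obtain
\begin{equation}\label{ranks}
\operatorname{rank}\mathcal P^{0,1}=n^2,\qquad
\operatorname{rank}\mathcal P^{1,2}=n(n-1)(n-2)+n^2(2n-1).
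\end{equation}

\begin{table}[h]
\begin{tabular}{|l|c|c|c|c|}
\hline
Weight & Number & $E$ & $T^{0,1}$ & $T^{1,2}$\\
\hline\hline
$-\varepsilon_i$ & $n$ & $n$ & $1$ & $2n-1$\\
\hline
$\varepsilon_k-\varepsilon_i-\varepsilon_j$ ($i,j,k$ distinct) & $n(n-1)(n-2)/2$ & $1$ & $0$ & $2$\\
\hline
\end{tabular}
\medskip
\caption{The weights of $E$ and their multiplicities.}
\label{weights}
\end{table}

\section{Type $(0,1)$}

Natural 1-forms were treated by D\c{e}becki. We need an explicit basis, and we derive one from Theorem \ref{main}. For $k\geq 0$, consider the natural 1-form
\[
\theta_k(u)=\tr\big(v\mapsto L^kN_L(u,v)\big).
\]
By \eqref{nu}, at the origin we have
\[
N_L(u,v)=T(Au,v)-AT(u,v)-\big(T(Av,u)-AT(v,u)\big).
\]
As a function of $v$, the term in parentheses is a commutator with $A$, so it does not contribute to $\theta_k$. Since $d\tau_c(u)=\tr(A^{c-1}T(u,\cdot))$, we get the familiar identity
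\begin{equation}\label{trace}
\theta_k(u)=d\tau_{k+1}(Lu)-d\tau_{k+2}(u).
\end{equation}

\begin{proposition}\label{forms}
The 1-forms $u\mapsto d\tau_c(L^bu)$, with $0\leq b\leq n-1$ and $1\leq c\leq n$, form a basis of $\mathcal P^{0,1}$.
\end{proposition}

\begin{proof}
In type $(p,p+1)$, every term of an algebraic expression in $L$, $N_L$ and $d\tau_1$ contains exactly one factor $N_L$ or $d\tau_1$. The factors $L$ form powers of $L$ and traces of powers of $L$, and these traces lie in $R$. In type $(0,1)$ the upper index of $N_L$ has to be joined, through a power of $L$, to one of its lower indices. So $\mathcal P^{0,1}$ is generated by the forms $d\tau_1(L^bu)$ and $\theta_k(L^bu)$.

By \eqref{trace}, it is then generated by the forms $d\tau_c(L^bu)$ with $b\geq 0$ and $c\geq 1$. We may take $b\leq n-1$ by the Cayley--Hamilton theorem, and $c\leq n$ because every $\tau_c$ is a polynomial in $\tau_1,\dots,\tau_n$. This leaves $n^2$ generators, and we conclude by Remark \ref{basis} and \eqref{ranks}.
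\end{proof}

\section{Type $(1,2)$}

Let $\mathcal T\subseteq\mathcal P^{1,2}$ be the $R$-submodule generated by the operators
\[
\omega(u)\,L^av\quad\text{and}\quad\omega(v)\,L^au,\qquad \omega\in\mathcal P^{0,1},\ a\geq 0.
\]
It is stable under $X$, $Y$, $Z$ and $P$. We shall use the divided differences
\[
\chi[X,Y]=\frac{\chi(X)-\chi(Y)}{X-Y},\qquad
\chi[X,Y,Z]=\frac{\chi[X,Y]-\chi[X,Z]}{Y-Z}.
\]
They are symmetric polynomials with coefficients in $R$. In each variable they are monic, of degrees $n-1$ and $n-2$ respectively. They vanish when their arguments are pairwise distinct roots of $\chi$.

\begin{lemma}\label{relations}
We have:
\begin{itemize}
\item[(a)] $\chi[X,Y]\,S=0$ for every skew-symmetric tensor $S$ of type $(1,2)$;
\item[(b)] $\chi[X,Y,Z]\,N_L\in\mathcal T$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\chi[X,Y,Z]=\sum h_{bka}X^bY^kZ^a$, with $h_{bka}\in R$, and set
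\[
\Theta(u,v)=\sum h_{bka}\,\theta_k(L^bu)\,L^av.
\]
Then $\Theta\in\mathcal T$, and (b) will follow from the identity
\begin{equation}\label{second}
\chi[X,Y,Z]\,N_L=(1-P)\Theta.
\end{equation}
Both (a) and \eqref{second} are equivariant polynomial identities in a matrix $A$ and a skew-symmetric tensor. The matrices with $n$ distinct real eigenvalues form a nonempty open subset of $\g$. So we may assume that $A=\diag(\lambda_1,\dots,\lambda_n)$, with distinct $\lambda_i$.

Write $S(e_i,e_j)=\sum_kS_{ij}^ke_k$. The operators $X,Y,Z$ multiply $S_{ij}^k$ by $\lambda_i,\lambda_j,\lambda_k$ respectively. Since $S_{ii}^k=0$, and $\chi[\lambda_i,\lambda_j]=0$ for $i\neq j$, we obtain (a).

Both sides of \eqref{second} are skew-symmetric, so it is enough to evaluate them on $(e_i,e_j)$ with $i\neq j$. The left side gives
\[
\chi[\lambda_i,\lambda_j,\lambda_j]\,N_{ij}^j\,e_j-\chi[\lambda_j,\lambda_i,\lambda_i]\,N_{ji}^i\,e_i.
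\]
On the other hand,
\[
\Theta(e_i,e_j)=\sum_{l\neq i}\chi[\lambda_i,\lambda_l,\lambda_j]\,N_{il}^l\,e_j=\chi[\lambda_i,\lambda_j,\lambda_j]\,N_{ij}^j\,e_j.
\]
This proves \eqref{second}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{list}]
By \eqref{ranks}, the number of operators in the list equals the rank of $\mathcal P^{1,2}$. By Theorem \ref{main} and Remark \ref{basis}, we only have to show that they generate $\mathcal P^{1,2}$.

Consider a term of an algebraic expression of type $(1,2)$. Its free upper index is joined, through a power of $L$, either to one of the arguments $u,v$ or to the upper index of $N_L$. In the first case the term lies in $\mathcal T$. In the second case it is a multiple of $X^aY^bZ^cN_L$ by an element of $R$. Hence
\[
\mathcal P^{1,2}=R[X,Y,Z]\,N_L+\mathcal T.
\]
Given a polynomial in $R[X,Y,Z]$, divide it with remainder by $\chi[X,Y,Z]$ with respect to $Z$, then by $\chi[X,Y]$ with respect to $Y$, and then by $\chi(X)$ with respect to $X$. By Lemma \ref{relations} and the Cayley--Hamilton theorem, the multiples of these three polynomials send $N_L$ into $\mathcal T$. So the operators (1) generate $\mathcal P^{1,2}$ modulo $\mathcal T$.

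In the generators of $\mathcal T$ we may take $a\leq n-1$. Apply Lemma \ref{relations}(a) to $S(u,v)=\omega(u)v-\omega(v)u$. Since $\chi[X,Y]$ is monic of degree $n-1$ in $X$, this expresses $\omega(v)L^{n-1}u$ through operators $\omega'(u)L^av$ with $a\leq n-1$ and $\omega'(v)L^au$ with $a\leq n-2$, where $\omega'\in\mathcal P^{0,1}$. By Proposition \ref{forms}, the operators (2) and (3) generate $\mathcal T$.
\end{proof}

\begin{corollary}\label{series}
Let $m_k$ be the dimension of the space of polynomial natural operators of type $(1,2)$ that are homogeneous of degree $k$, and let $[j]=(1-t^j)/(1-t)$. Then
\[
\sum_k m_kt^k=\frac{t^2\,[n]\,[n-1]\,[n-2]+t\,[n]^2\big([n]+[n-1]\big)}{(1-t)(1-t^2)\cdots(1-t^n)}.
\]
\end{corollary}

\begin{proof}
In Theorem \ref{list}, the operators (1) have degree $a+b+c+2$, and the operators (2) and (3) have degree $a+b+c$. The generator $\sigma_i$ of $R$ has degree $i$.
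\end{proof}

For $n\geq 5$ the numbers $m_1,\dots,m_4$ are $2,9,26,61$. The value $m_2=9$ agrees with the dimension of the symmetric part of the 15-parameter family of bilinear operators in \cite[Theorem 3.1]{J}.

\section{The Haantjes torsion and completion of the proof}

Throughout this section $a,b,c$ range over $0\leq a\leq n-1$, $0\leq b\leq n-2$, $0\leq c\leq n-3$. The number of these triples is $m=n(n-1)(n-2)$. Under the isomorphism of Remark \ref{basis}, the operator $X^aY^bZ^cH_L$ corresponds to the covariant
\[
H_{abc}(A):E\to T^{1,2},\qquad (S,\omega)\mapsto X^aY^bZ^c(Z-X)(Z-Y)S.
\]

\begin{lemma}\label{independent}
For every complex regular matrix $A$, the $m$ maps $H_{abc}(A)$ are linearly independent.
\end{lemma}

\begin{proof}
Let $e$ and $\eta$ be cyclic vectors for $A$ and $A^*$, and let $S_0(u,v)=\eta(u)\eta(v)e$. The annihilator of $S_0$ in $\C[X,Y,Z]$ is the ideal $I=(\chi(X),\chi(Y),\chi(Z))$. The tensor $(Y-X)S_0$ is skew-symmetric. Evaluating a linear relation among the $H_{abc}(A)$ on it, we obtain
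\[
h\cdot(Z-X)(Z-Y)(Y-X)\in I,
\]
where $h$ is the corresponding combination of the monomials $X^aY^bZ^c$.

Use the lexicographic order with $Z>Y>X$. The three generators of $I$ form a Gr\"obner basis, so the leading monomial of a nonzero element of $I$ is divisible by $X^n$, $Y^n$ or $Z^n$. If $h\neq 0$ has leading monomial $X^aY^bZ^c$, then the product above has leading monomial $X^aY^{b+1}Z^{c+2}$, in which all exponents are at most $n-1$. Hence $h=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{haantjes}]
For a diagonal field, \eqref{nu} gives
\begin{equation}\label{diagonal}
N_L(e_i,e_j)=(\lambda_i-\lambda_j)\big((\de_i\lambda_j)\,e_j+(\de_j\lambda_i)\,e_i\big),\qquad d\tau_1(e_i)=\sum_j\de_i\lambda_j.
\end{equation}
Thus $H_L=0$, and the listed operators vanish on diagonal fields. They are linearly independent over $R$ by Lemma \ref{independent}.

Conversely, suppose that $D\in\mathcal P^{1,2}$ vanishes on diagonal fields, and let $\Psi\in\Cov(\Hom(E,T^{1,2}))$ be the corresponding covariant. Let $A$ be a diagonal matrix with distinct real entries. By \eqref{diagonal}, as $L$ runs over the diagonal fields with $L(0)=A$, the value of $(N_L,d\tau_1)$ at $0$ runs over the sum $E'$ of the weight spaces of $E$ of weights $-\varepsilon_1,\dots,-\varepsilon_n$. So $\Psi(A)$ and the $H_{abc}(A)$ lie in $\Hom(E/E',T^{1,2})_0$. By Table \ref{weights} this space has dimension $m$, and therefore these $m+1$ maps are linearly dependent.

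By equivariance, they are linearly dependent for all $A$ in a nonempty open subset of $\g$. Linear dependence is a Zariski closed condition, so this holds for all $A$. By Lemmas \ref{independent} and \ref{inverse}, there are real polynomials $f_{abc}$ such that
\[
\Psi(K(s))=\sum f_{abc}(s)\,H_{abc}(K(s)).
\]
By equivariance and the density of regular matrices, $\Psi=\sum f_{abc}(\sigma)H_{abc}$.
\end{proof}

Since $H_L$ has degree four, we obtain the following characterization.

\begin{corollary}
Let $n\geq 3$. Up to a scalar, the Haantjes torsion is the only nonzero polynomial natural operator of type $(1,2)$ and degree at most four that vanishes on all diagonal fields.
\end{corollary}

Call $L$ \emph{flat} if it has constant components in suitable coordinates around every point. It is known that a field of constant Jordan form with $N_L=0$ need not be flat \cite{Kob}; see also \cite{DPT}. By Theorem \ref{main}, no other natural tensor of order one can detect this.

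\begin{corollary}
Let $n\geq 4$. There is no family of natural operators of order at most $1$ whose simultaneous vanishing on $L$ is equivalent to the flatness of $L$.
\end{corollary}

\begin{proof}
Let $L=\de_4\otimes(dx_1-x_2\,dx_3)$. At every point $T(u,v)=-dx_2(u)\,dx_3(v)\,e_4$, so $XT=ZT=0$. Hence $N_L=0$, and also $\tau_1=0$. By Theorem \ref{main}, a natural operator of order at most $1$ takes the same value at $x$ on $L$ and on the constant field $L(x)$. If it vanishes on flat fields, it therefore vanishes on $L$. But $L$ is not flat, because the distribution $\ker L$ is not integrable.
\end{proof}

\end{document}
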